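\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\cutrk}{\mathsf{cutrk}}
\newcommand{\symd}{\mathbin{\triangle}}
\newcommand{\co}[1]{\overline{#1}}

\title{Near-linear time parameterized algorithm for rankwidth\\ via partition refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that rankwidth can be computed in near-linear time for fixed width. For a graph with $n$ vertices and $m$ edges and an integer $k$, our deterministic algorithm takes $\Oh_k(n\log^3 n)+\Oh(m)$ time. It finds a rank decomposition of width at most $k$ and a $(2^{k+1}-1)$-expression for cliquewidth, or reports that the rankwidth exceeds $k$. This implies and improves the main theorem of Korhonen and Soko{\l}owski~[STOC~2024], which has $2^{\sqrt{\log n}\log\log n}$ in place of $\log^3 n$.

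The proof needs no dynamic decompositions, logic, automata, or Bodlaender--Kloks type dynamic programming. Its main ingredient is a single pass of partition refinement, which lets us find the safe cuts of Korhonen and Oum in near-linear time.
\end{abstract}

\section{Introduction}

Rankwidth, defined by Oum and Seymour~\cite{OS06}, measures how well a graph can be taken apart recursively along cuts of low rank. It does for dense graphs much of what treewidth does for sparse ones, and most algorithms that exploit it begin by computing a decomposition.

For $X\subseteq V(G)$, let $\cutrk_G(X)$ be the rank over $\mathrm{GF}(2)$ of the submatrix of the adjacency matrix with rows $X$ and columns $V(G)\setminus X$. A \emph{rank decomposition} of $G$ is a tree whose leaves are the vertices of $G$ and whose other nodes have degree~$3$. Deleting an edge of the tree splits the leaves into two sets, the \emph{sides} of that edge. The \emph{width} of the decomposition is the largest cut-rank of a side, and the \emph{rankwidth} of $G$ is the least possible width.

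We prove the following theorem. The notation $\Oh_k(\cdot)$ hides a computable function of $k$, while $\Oh(\cdot)$ hides an absolute constant.

\begin{theorem}\label{thm:main}
Given a graph $G$ with $n\ge 2$ vertices and $m$ edges and an integer $k\ge0$, one can deterministically, in time $\Oh_k(n\log^3 n)+\Oh(m)$, either conclude that $G$ has rankwidth more than $k$, or compute both a rank decomposition of $G$ of width at most $k$ and a $(2^{k+1}-1)$-expression for the cliquewidth of $G$.
\end{theorem}

Korhonen and Soko{\l}owski~\cite[Theorem~1.1]{KS24} proved this statement with the running time $\Oh_k(n\cdot2^{\sqrt{\log n}\log\log n})+\Oh(m)$, so Theorem~\ref{thm:main} contains their theorem. They obtained a polylogarithmic overhead only conditionally on a faster dynamic data structure. Our proof is self-contained, apart from the basic fact that cut-rank is symmetric and submodular.

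\paragraph{Applications.}
Optimization problems definable in monadic second-order logic with vertex set quantifiers can be solved in linear time from a cliquewidth expression with boundedly many labels~\cite{CMR00}. Hence all of them, for example maximum independent set and minimum dominating set, take $\Oh_k(n\log^3n)+\Oh(m)$ time on graphs of rankwidth $k$.

\paragraph{Earlier algorithms.}
Table~\ref{tab:history} lists the main earlier results. As far as we know, the only earlier proof of a subquadratic bound is that of~\cite{KS24}, which goes through a data structure for rank decompositions of dynamic graphs. The work closest to ours in method is by Korhonen and Oum~\cite{KO26}. They gave a simple exact algorithm for the branchwidth of any connectivity function, based on splitting along \emph{safe cuts}. They find these cuts by submodular minimization, starting from an approximate decomposition. We keep their recursion and find the cuts in a different way.

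\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Reference & Width & Time\\ \hline
\cite{OS06} & $3k+1$ & $\Oh(8^kn^9\log n)$\\
\cite{Oum08} & $3k-1$ & $\Oh_k(n^3)$\\
\cite{HO08,JKO21} & $k$ & $\Oh_k(n^3)$\\
\cite{FK22} & $k$ & $\Oh_k(n^2)$\\
\cite{KS24} & $k$ & $\Oh_k(n\cdot 2^{\sqrt{\log n}\log\log n})+\Oh(m)$\\
\cite{KO26} & $k$ & $2^{\Oh(k^2)}\gamma n^6\log n$\\
Theorem~\ref{thm:main} & $k$ & $\Oh_k(n\log^3 n)+\Oh(m)$\\ \hline
\end{tabular}
\caption{Algorithms for decomposing a graph of rankwidth at most $k$. Here $\gamma$ is the time to evaluate one cut-rank.}
\label{tab:history}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proof and its sources, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sweep} presents the partition refinement, and Section~\ref{sec:titanic} the facts behind safe cuts. We combine them in Section~\ref{sec:many}, prove Theorem~\ref{thm:main} in Section~\ref{sec:algo}, and close with open questions in Section~\ref{sec:concl}.

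\section{Overview}\label{sec:overview}

A set is \emph{titanic} if it is not a union of three sets of smaller cut-rank, and a cut is \emph{safe} if both of its sides are titanic. Splitting along a safe cut does not increase the optimal width, and there is always a safe cut with a constant fraction of the graph on each side. It therefore suffices to find such a cut quickly. We do so by repeatedly contracting linearly many disjoint titanic sets. When only $\Oh_k(1)$ elements are left, we find a balanced safe cut by brute force, and it stays safe when the contractions are undone.

Every set of cut-rank at most $r$ with more than $3^r$ elements contains a titanic set with at least two elements. So the real task is to find linearly many disjoint sets of bounded size whose cut-rank is small compared to their size. An optimal decomposition contains many such sets, but we do not know that decomposition.

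Our tool is a \emph{sweep} over the columns of the adjacency matrix. We keep a partition of the rows, and refine it by a column only if more than $\tau$ rows disagree with the majority of their class in that column. For a large constant $\tau$, only a small fraction of the columns cause a refinement. Afterwards, rows in the same class are equal up to an error matrix with at most $\tau$ ones per column. We view the errors as a sparse graph, and assemble the desired sets from its small connected subgraphs.

We can afford to spend only $\Oh(m)$ time on the edges in total. For this we first use the same sweep to order the vertices so that each neighborhood is a union of $\Oh_k(\log^2n)$ intervals. All later steps work with these intervals. One safe cut then costs $\Oh_k(n\log^2n)$ time, and the recursion has depth $\Oh_k(\log n)$.

\paragraph{Comparison to earlier work.}
The proof in~\cite{KS24} uses annotated decompositions, a Dealternation Lemma, closures, amortized height reduction, automata for logic, and the dynamic programming of~\cite{JKO21}. We need none of these. We share with it the use of near-twins and two standard counting facts, Lemmas~\ref{lem:traces} and~\ref{lem:factors}.

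Section~\ref{sec:titanic} adapts known arguments. Titanic sets are due to Robertson and Seymour~\cite{RS91}, and their contraction was studied in~\cite{GGRW03,HO08}. The existence of balanced safe cuts and the recursion along them are from~\cite{KO26}, which builds on~\cite{Kor25a}. Extracting such well-connected sets from sets of low order, and lifting them through contractions, was done for hypergraphs by Korhonen~\cite{Kor25a,Kor25b}. Shrinking by a constant factor per round follows Bodlaender~\cite{Bod96}, and grouping small connected sets by their boundaries is familiar from protrusion replacement~\cite{FLMRS15}.

Orders with few intervals per neighborhood, and their construction from matchings, go back to Welzl and Chazelle~\cite{Wel88,CW89}. Dreier and Kuske~\cite{DK26} compute such orders in expected time $\Oh((n+m)\log n)$ by partitioning the rows according to a sample of the columns. The sweep can be seen as a deterministic substitute for the sample, and its analysis is a variant of the classical smaller-half argument (see~\cite{PT87}). What we contribute is the sweep, its use for finding sets of low cut-rank, and the resulting fast computation of safe cuts.

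\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We use the word RAM, and $G$ is given by adjacency lists. Until the final proof in Section~\ref{sec:algo}, \emph{we assume that $G$ has rankwidth at most $k$}.

\paragraph{Twins.}
Let $H$ be a graph and $X\subseteq V(H)$. We write $N(u)$ for the neighborhood of $u$, and $\symd$ for symmetric difference. Vertices $u,v\in X$ are \emph{$X$-twins} if $N(u)\symd N(v)\subseteq X$, that is, if their rows in the matrix defining $\cutrk_H(X)$ are equal. The number of $X$-twin classes lies between $\cutrk_H(X)$ and $2^{\cutrk_H(X)}$, and at most $2^{\cutrk_H(X)}-1$ classes have neighbors outside $X$.

\paragraph{Partitioned graphs.}
A \emph{partitioned graph} $(H,\Pc)$ is a graph with a partition of its vertices into nonempty \emph{parts}. For $X\subseteq\Pc$, let $V(X)$ be the union of the parts in $X$, let $\co X=\Pc\setminus X$, and let $f(X)=\cutrk_H(V(X))$. This function is symmetric and submodular~\cite{OS06}:
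\[
f(X)=f(\co X),\qquad f(X\cup Z)+f(X\cap Z)\le f(X)+f(Z).
\]
In particular, $f(X\cup Z)$ and $f(X\setminus Z)$ are at most $f(X)+f(Z)$.

Decompositions of $(H,\Pc)$ and their sides and widths are defined as for graphs, with the parts as leaves. A side $X$ is \emph{inner} if $|X|,|\co X|\ge2$. We say that $\Pc$ has \emph{width at most $k$} if some decomposition has $f(X)\le k$ for all sides $X$, and \emph{inner width at most $k$} if some decomposition has $f(X)\le k$ for all inner sides $X$. \emph{Contracting} a nonempty $W\subsetneq\Pc$ means replacing its parts by the single part $V(W)$. The result is denoted by $\Pc/W$.

\paragraph{Two counting facts.}
Both lemmas below are known in various forms; see~\cite{PP20,BFLP24} for the first and~\cite[Section~8]{KS24} for both.

\begin{lemma}\label{lem:traces}
Let $c=3\cdot4^k$. For every nonempty $Y\subseteq V(G)$, there are at most $c|Y|$ distinct sets $N(v)\cap Y$ with $v\in V(G)$.
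\end{lemma}
\begin{proof}
This is clear if $|Y|=1$. Otherwise, take a decomposition of width at most $k$ and its minimal subtree containing $Y$. The branching nodes of this subtree cut it into $2|Y|-3$ paths. Every vertex outside $Y$ lies in a subtree hanging from an interior node of one of these paths. The set $F$ of vertices hanging from a given path is the complement of the union of two sides, so $\cutrk_G(F)\le2k$. As $F\cap Y=\emptyset$, its vertices have at most $4^k$ neighborhoods in $Y$. The total is at most $|Y|+2|Y|\cdot4^k$.
\end{proof}

\begin{lemma}\label{lem:factors}
Let $s\ge2$, and let $(H,\Pc)$ have $p\ge6s$ parts and inner width at most $k$. There are at least $p/(8s)$ disjoint sets $F\subseteq\Pc$ with $s\le|F|\le2s$ and $f(F)\le2k$.
\end{lemma}
\begin{proof}
Root a decomposition witnessing the inner width by subdividing an edge, and let $L_t$ be the set of leaves below a node $t$. While at least $s$ leaves are unmarked, choose a lowest node $t$ with at least $s$ unmarked leaves in $L_t$. Call these leaves the \emph{piece} of $t$ and mark them. Every piece has between $s$ and $2s$ elements. Discard the last chosen node and its piece. At least $(p-s)/(2s)-1\ge p/(4s)$ chosen nodes remain. For each of them, $L_t$ is disjoint from the discarded piece, so it is an inner side and $f(L_t)\le k$.

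The remaining chosen nodes form a forest under the ancestor relation, and at least half of the nodes of a forest have at most one child. The piece of such a node $t$ is $L_t$, or $L_t\setminus L_{t'}$ for its child $t'$. Its $f$-value is therefore at most $2k$.
\end{proof}

\section{Partition refinement}\label{sec:sweep}

In this section we introduce the sweep and use it to compress the input graph.

Let the vertices of a graph $H$ be ordered as $w_1,\dots,w_h$. An index $i$ is a \emph{breakpoint} of a vertex $u$ if $u$ is adjacent to exactly one of $w_{i-1}$ and $w_i$, where $w_0$ is a dummy non-neighbor. Thus $u$ is adjacent to $w_i$ exactly when it has an odd number of breakpoints up to $i$. We represent $H$ by the sorted lists of breakpoints, and write $\beta(U)$ for the total length of the lists of the vertices in $U$. In any order, $u$ has at most $2\deg(u)$ breakpoints, and bucket sort computes all lists from the adjacency lists in linear time.

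\subsection{The sweep}

\begin{lemma}\label{lem:sweep}
There is an algorithm that, given an $h$-vertex graph $H$ represented by breakpoints, a set $U\subseteq V(H)$, and an integer $\tau\ge1$, in time $\Oh(\beta(U)+\tau h+h\log h)$ computes a set $Y\subseteq V(H)$, the partition of $U$ into \emph{classes} according to $N(u)\cap Y$, and a set $D(u)\subseteq V(H)$ for each $u\in U$, so that
\begin{enumerate}
\item $|Y|\le4|U|/\sqrt\tau$,
\item every vertex belongs to at most $\tau$ of the sets $D(u)$, and
\item $N(u)\symd N(v)=D(u)\symd D(v)$ whenever $u$ and $v$ are in the same class.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with the single class $U$, and with $Y$ and all $D(u)$ empty. Process the vertices $w$ of $H$ in order. The \emph{minority} of a current class $K$ is the smaller of $K\cap N(w)$ and $K\setminus N(w)$, with ties broken arbitrarily. Let $M_w$ be the union of the minorities of all current classes.
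\begin{itemize}
\item If $|M_w|\le\tau$, add $w$ to $D(u)$ for every $u\in M_w$.
\item If $|M_w|>\tau$, add $w$ to $Y$ and split off every nonempty minority as a new class.
\end{itemize}
The final classes are as stated, and (2) is immediate. For (3), let $u,v$ end in the same class, so that they are in the same class throughout. A vertex $w\in Y$ belongs to neither side of the equation. A vertex $w\notin Y$ belongs to either side if and only if exactly one of $u,v$ is in $M_w$.

For (1), let each $w\in Y$ charge $1/|M_w|$ to every vertex of $M_w$, for a total charge of $|Y|$. Suppose that $w$ charges $u$, and that the new class of $u$ has size $x$. Then $|M_w|\ge\max(x,\tau)\ge\sqrt{x\tau}$. Each time $u$ is charged, its class shrinks by at least half. Read backwards in time, the values of $x$ for a fixed $u$ are therefore at least $1,2,4,\dots$, and $u$ receives at most
\[
\sum_{i\ge0}\frac1{\sqrt{2^i\tau}}<\frac4{\sqrt\tau}.
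\]

To implement this, store each class as two doubly linked lists with their sizes: the neighbors and the non-neighbors of the current $w$. Each vertex points to its class and its list entry. Also keep a doubly linked list of the classes in which both lists are nonempty. Bucket the breakpoints of $U$ by index. When we advance to $w_i$, each breakpoint at $i$ moves one vertex between the two lists of its class, in constant time. Listing $M_w$ and carrying out either case then takes $\Oh(1+|M_w|)$ time. Finally, $\sum_w|M_w|\le\tau h+h\log h$, because each vertex is charged at most $\log h$ times.
\end{proof}

\subsection{An order with few breakpoints}

\begin{lemma}\label{lem:order}
In time $\Oh_k(n\log^3n)+\Oh(m)$ we can compute an order of $V(G)$ in which every vertex has $\Oh_k(\log^2n)$ breakpoints, together with the lists of breakpoints.
\end{lemma}
\begin{proof}
Represent $G$ by its breakpoints in an arbitrary order, which is used for all sweeps in this proof. Let $\tau=(8c)^2$, with $c$ from Lemma~\ref{lem:traces}. We order a set $U\subseteq V(G)$ with $|U|\ge2$ recursively, as follows.

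Apply Lemma~\ref{lem:sweep} to $U$. Then $|Y|\le|U|/(2c)$, so by Lemma~\ref{lem:traces} there are at most $\max(1,c|Y|)\le|U|/2$ classes. Pair up the vertices within each class, leaving at most one unpaired. This gives at least $|U|/4$ disjoint pairs. Remove one vertex from each pair, order the rest recursively, and reinsert each removed vertex directly after its partner.

Fix $w\in V(G)$, and count the alternations between neighbors and non-neighbors of $w$ along the order being built. Reinserting $v$ after $u$ creates none if $w\notin N(u)\symd N(v)$, and at most two otherwise. By (2) and (3) of Lemma~\ref{lem:sweep}, the second case occurs for at most $\tau$ pairs per level of the recursion. There are $\Oh(\log n)$ levels, so the order of $U$ has $\Oh_k(\log n)$ alternations.

Apply this procedure to each of the $\Oh(\log n)$ sets $U_i=\{u:2^i\le\deg(u)<2^{i+1}\}$. Concatenate the resulting orders and append the isolated vertices. Every vertex now has $\Oh_k(\log^2n)$ breakpoints, and we list them in $\Oh(n+m)$ time.

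There are $\Oh(\log^2n)$ sweeps, each taking $\Oh(\beta(U))+\Oh_k(n\log n)$ time. In the recursion for $U_i$, the values $\beta(U)$ sum to at most
\[
\sum_{j\ge0}(3/4)^j\,|U_i|\cdot2^{i+2}\le16\sum_{u\in U_i}\deg(u).
\]
Over all $i$ this is at most $32m$.
\end{proof}

Fix this order, and a number $d=\Oh_k(\log^2n)$ with $d\ge\log n$ that bounds the number of breakpoints of every vertex. From now on, induced subgraphs of $G$ are represented by their breakpoints in the inherited order.

\begin{lemma}\label{lem:ops}
In an $h$-vertex induced subgraph $H$ of $G$, every vertex has at most $d$ breakpoints, and the following operations are possible.
\begin{enumerate}
\item Compute the representation of a given induced subgraph of $H$ in time $\Oh(hd)$.
\item Compute $\cutrk_H(X)$ for a set $X$ of $\Oh_k(1)$ vertices in time $\Oh_k(d)$.
\item Preprocess a map $\pi\colon V(H)\to\{1,\dots,h\}$ in time $\Oh(hd)$. Then, given vertices $u,v$ and an interval $I$, test in time $\Oh(d)$ whether $N(u)\subseteq\pi^{-1}(I)$ and whether $N(u)\symd N(v)\subseteq\pi^{-1}(I)$.
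\end{enumerate}
\end{lemma}
\begin{proof}
(1) Move each breakpoint to the first surviving position at or after it, dropping it if there is none. Cancel equal breakpoints of a vertex in pairs, and renumber the positions. No list gets longer, which also proves the bound $d$.

(2) The positions and the breakpoints of the vertices of $X$ cut $V(H)\setminus X$ into $\Oh_k(d)$ intervals. Within an interval, all columns of the matrix are equal. Keep one column per interval and use Gaussian elimination.

(3) Tabulate the minimum and maximum of $\pi$ on all intervals of the vertex order whose length is a power of two, in time $\Oh(h\log h)$. Every interval is a union of two of these. Both $N(u)$ and $N(u)\symd N(v)$ consist of $\Oh(d)$ intervals that can be read from the lists, so we get the extreme values of $\pi$ on them in time $\Oh(d)$.
\end{proof}

\section{Titanic sets}\label{sec:titanic}

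In this section we fix a partitioned graph $(H,\Pc)$ and use only the symmetry and submodularity of $f$. A nonempty set $W\subseteq\Pc$ is \emph{titanic} if it cannot be written as $W_1\cup W_2\cup W_3$ with $f(W_i)<f(W)$ for all $i$. The sets $W_i$ may overlap or coincide. A \emph{safe cut} is a pair $(A,\co A)$ of titanic sets.

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item Every nonempty $S\subseteq\Pc$ contains a titanic set $W$ with $f(W)\le f(S)$ and $|W|\ge|S|/3^{f(S)}$.
\item Suppose that $\Pc$ has inner width at most $k$, and that its parts have positive weights that sum to $p$ and are each less than $p/3$. Then there is a safe cut $(A,\co A)$ with $f(A)\le k$ in which both sets have weight at least $p/3^{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) While the current set is not titanic, replace it by the largest of three sets witnessing this. Each step decreases $f$ and keeps at least a third of the elements.

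(2) In a decomposition witnessing the inner width, let $A$ be an inclusion-minimal side of weight at least $p/3$. It is not a single part, so it is a union of two smaller sides and has weight less than $2p/3$. Thus $A$ and $\co A$ both have weight at least $p/3$. In particular $A$ is inner, so $f(A)\le k$. While one set of the cut is not titanic, replace it by the heaviest of three sets witnessing this, and replace the other set by the complement of the new one. Each step decreases $f$, so there are at most $k$ steps. In each step, one set keeps at least a third of its weight and the other grows.
\end{proof}

Contracting a titanic set can increase the width. For example, a path has rankwidth $1$, but four consecutive internal vertices form a titanic set of cut-rank $2$. The next lemma shows that the \emph{inner} width does not increase.

\begin{lemma}\label{lem:contract}
Let $W\subsetneq\Pc$ be titanic.
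\begin{enumerate}
\item If a set is titanic in $\Pc/W$, then the corresponding subset of $\Pc$ is titanic.
\item If $\Pc$ has inner width at most $k$, then so does $\Pc/W$.
\item If $\Pc$ has width at most $k$ and $\co W$ is titanic, then $\Pc/W$ has width at most $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $X\subseteq\Pc$ \emph{big} if $X\cap W\ne\emptyset$ and $f(X\cap W)\ge f(W)$. Whenever at most three sets cover $W$, one of them is big. This is trivial if $f(W)=0$, and otherwise holds because $W$ is titanic. By submodularity and symmetry,
\begin{equation}\tag{$*$}\label{eq:big}
f(X\cup W)\le f(X)\ \text{ if $X$ is big},\qquad f(X\setminus W)\le f(X)\ \text{ if $\co X$ is big}.
\end{equation}

(1) Let $X\subseteq\Pc$ be the corresponding set. If $X\cap W=\emptyset$, the contraction changes neither its subsets nor their values. So let $W\subseteq X$, and suppose that $X=X_1\cup X_2\cup X_3$ with $f(X_i)<f(X)$ for all $i$. Replace $X_i$ by $X_i\cup W$ if it is big. Otherwise $\co{X_i}$ is big, and we replace $X_i$ by $X_i\setminus W$. By~\eqref{eq:big} no value increases. Some $X_i$ is big, so the union is still $X$. Each new set contains $W$ or avoids it, contradicting that $X$ is titanic in $\Pc/W$.

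For (2) and (3), let $T$ be a decomposition witnessing the assumption. We first choose where to put the contracted part. For a node $y$ and an edge $e$ of $T$, the \emph{$y$-side} of $e$ is the side given by the component of $T-e$ containing $y$.

\begin{claim}
There are a node $y$ and an edge $e$ incident to it so that the $y$-side of every edge is big, and either $y$ is a leaf in $W$ or both sides of $e$ are big.
\end{claim}
\begin{proof}
If all sides are big, any choice works. Otherwise, let $X$ be an inclusion-maximal side that is not big, say the $x$-side of an edge $xy$. The $y$-side of any edge either contains $\co X$ or strictly contains $X$. In the first case it covers $W$ together with $X$, so it is big. In the second case it is big by maximality. If $y$ is a leaf, then $\{y\}$ is big, so $y\in W$ and we take $e=xy$. Otherwise, one of the three branches at $y$ has a big set of leaves, and we let $e$ be the edge leading to it.
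\end{proof}

Subdivide $e$ and attach a new leaf $V(W)$ to the new node. Take the minimal subtree containing this leaf and $\co W$, and suppress its nodes of degree~$2$. This gives a decomposition $T'$ of $\Pc/W$. Consider a side $Z\ne\co W$ of $T'$ that avoids the new leaf. Then $Z=X\setminus W$, where $X$ is either a side of $e$ or the complement of the $y$-side of another edge of $T$. As $Z\ne\emptyset$, the claim shows that $\co X$ is big. Hence $f(Z)\le f(X)$ by~\eqref{eq:big}.

(2) The side $\co W$ is not inner in $T'$, so by symmetry it suffices to consider inner sides $Z$ as above. Then $|X|\ge|Z|\ge2$. The set $\co X$ meets $W$ because it is big, and meets $\co W$ because $Z\ne\co W$. So $X$ is inner in $T$, and $f(Z)\le k$.

(3) Now $f(Z)\le k$ for all $Z$ as above, and it remains to bound $f(\co W)$. If $\co W$ is a single part, it is a side of $T$. Otherwise it is the union of two such sides $Z$, and $f(\co W)\le k$ because $\co W$ is titanic.
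\end{proof}

\section{Finding many titanic sets}\label{sec:many}

In this section we give the main step of the algorithm. Set
\[
r=4^k,\qquad b=2^r,\qquad s=6^r.
\]
An \emph{instance} is a partitioned graph $(H,\Pc)$ in which $H$ is an induced subgraph of $G$ and every part has at most $b$ vertices.

\begin{lemma}\label{lem:many}
There is an algorithm that, given an instance with $p\ge6s$ parts and inner width at most $k$, in time $\Oh_k(pd)$ finds at least $p/(48s^2)$ disjoint titanic sets $W$ with $|W|\ge2$ and $f(W)\le r$.
\end{lemma}
\begin{proof}
It suffices to find this many disjoint sets $S\subseteq\Pc$ with $3^r<|S|\le3s$ and $f(S)\le r$. By Lemma~\ref{lem:exist}(1), each of them contains a suitable $W$, which we find by brute force in time $\Oh_k(d)$ using Lemma~\ref{lem:ops}(2).

Apply Lemma~\ref{lem:sweep} with $U=V(H)$ and $\tau=(128bs)^2$, and let $K(u)$ be the index of the class of $u$. As $|V(H)|\le bp$, we have $|Y|\le p/(32s)$. Define a graph $J$ on $\Pc$ by joining two distinct parts whenever one contains a vertex $u$ and the other meets $D(u)$. It has at most $\tau bp$ edges. Call a part \emph{heavy} if its degree in $J$ exceeds $64s\tau b$. At most $p/(32s)$ parts are heavy.

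The \emph{signature} of a set $C\subseteq\Pc$ is the set of pairs
\[
\sigma(C)=\bigl\{\bigl(K(u),\,D(u)\setminus V(C)\bigr):u\in V(C)\bigr\}.
\]
We call $C$ a \emph{candidate} if $J[C]$ is connected, $C$ has no heavy part, $|C|\le2s$, and $|\sigma(C)|\le r$.

\begin{claim}\label{cl:sound}
If $S$ is a union of candidates with the same signature, then $f(S)\le r$.
\end{claim}
\begin{proof}
Let $C,C'$ be among these candidates, and suppose that $u\in V(C)$ and $v\in V(C')$ give the same pair of the signature. Then $K(u)=K(v)$, so $N(u)\symd N(v)=D(u)\symd D(v)\subseteq V(C)\cup V(C')\subseteq V(S)$. Hence there are at most $r$ classes of $V(S)$-twins.
\end{proof}

For the analysis, take the sets $F$ of Lemma~\ref{lem:factors}. Call $F$ \emph{clean} if it has no heavy part and $V(F)\cap Y=\emptyset$. At least $p/(8s)-2\cdot p/(32s)=p/(16s)$ of them are clean.

\begin{claim}\label{cl:complete}
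Every clean set $F$ contains candidates with a common signature whose union has more than $3^r$ parts.
\end{claim}
\begin{proof}
Let $u,v$ be $V(F)$-twins. They have the same neighbors in $Y$, so $K(u)=K(v)$ and $D(u)\symd D(v)=N(u)\symd N(v)\subseteq V(F)$. Thus they give the same pair of $\sigma(F)$. As $f(F)\le2k$, it follows that $|\sigma(F)|\le2^{2k}=r$.

Let $C$ be a connected component of $J[F]$. For $u\in V(C)$, the definition of $J$ gives $D(u)\cap V(F)\subseteq V(C)$. Hence $\sigma(C)\subseteq\sigma(F)$, and $C$ is a candidate. The components have at least $s=2^r3^r$ parts in total, and at most $2^r-1$ different signatures. So those with some one signature have more than $3^r$ parts.
\end{proof}

The algorithm lists all candidates and sorts them by signature. Without its heavy parts, $J$ has maximum degree $\Oh_k(1)$. It therefore has $\Oh_k(p)$ connected sets of size at most $2s$, and they can be listed in time $\Oh_k(p)$. If the part of $u$ is not heavy, then $|D(u)|=\Oh_k(1)$, so each signature has size $\Oh_k(1)$. Including the sweep and the sorting, all this takes $\Oh_k(pd)$ time.

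Now handle the signatures one at a time. For each, start with $S=\emptyset$ and go through its candidates. If a candidate is disjoint from all sets output so far, add its parts to $S$. Whenever $|S|>3^r$, output $S$ and reset it to $\emptyset$. The output sets are disjoint and have at most $3^r+2s\le3s$ parts. They satisfy $f(S)\le r$ by Claim~\ref{cl:sound}.

Every clean set $F$ meets an output set. Otherwise, the candidates of Claim~\ref{cl:complete} would all be added to $S$ with no reset in between, and $S$ would then be output. An output set meets at most $3s$ clean sets, so there are at least $p/(48s^2)$ output sets.
\end{proof}

\section{Near-linear time algorithm for rankwidth}\label{sec:algo}

In this section we prove Theorem~\ref{thm:main}. We first check that instances can be contracted efficiently.

\begin{lemma}\label{lem:reduce}
Given an instance with $p$ parts and disjoint nonempty sets $W\subsetneq\Pc$ with $f(W)\le r$, we can in time $\Oh_k(pd)$ contract all these sets, and then delete vertices to obtain an instance. The deletions do not change $f$.
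\end{lemma}
\begin{proof}
After the contractions, each part $P$ has at most $b$ classes of $P$-twins. Keep one vertex from each class. From the matrix defining any value $f(X)$, this removes only duplicate rows and columns. To find the vertices to keep, let $\pi(u)$ be the index of the part of $u$. Use Lemma~\ref{lem:ops}(3) to compare each vertex with the at most $b$ vertices already kept in its part. Then apply Lemma~\ref{lem:ops}(1).
\end{proof}

\subsection{Computing the decomposition}

\begin{lemma}\label{lem:cut}
There is an algorithm that, given an instance with $p\ge4$ parts and width at most $k$, in time $\Oh_k(pd)$ finds a safe cut $(A,\co A)$ with $f(A)\le k$ and $|A|,|\co A|\ge p/3^{k+1}$.
\end{lemma}
\begin{proof}
We contract titanic sets in a copy of the instance. The \emph{weight} of a current part is the number of original parts merged into it. We maintain that the inner width is at most $k$ and that every part has weight less than $p/3$.

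Suppose that there are currently $q\ge288s^2$ parts. Lemma~\ref{lem:many} gives at least $q/(48s^2)\ge6$ disjoint titanic sets. Discard those of weight at least $p/3$, of which there are at most three, and contract the others using Lemma~\ref{lem:reduce}. A titanic set stays titanic when a set disjoint from it is contracted. So Lemma~\ref{lem:contract}(2) applies to these sets one after another, and the invariants are preserved. The round takes $\Oh_k(qd)$ time and reduces the number of parts by at least $q/(96s^2)$. Hence all rounds together take $\Oh_k(pd)$ time.

Once fewer than $288s^2$ parts remain, find a cut as in Lemma~\ref{lem:exist}(2) by brute force, and undo the contractions. By Lemma~\ref{lem:contract}(1), both sets of the cut remain titanic.
\end{proof}

\begin{lemma}\label{lem:decomp}
A rank decomposition of $G$ of width at most $k$ can be computed from the lists of breakpoints in time $\Oh_k(nd\log n)$.
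\end{lemma}
\begin{proof}
We recursively decompose instances $(H,\Pc)$ of width at most $k$, starting from $G$ partitioned into single vertices. Let $p=|\Pc|$. If $p<2\cdot3^{k+1}$, try all decompositions. Otherwise, find a safe cut $(A,\co A)$ by Lemma~\ref{lem:cut}. By Lemma~\ref{lem:contract}(3), both $\Pc/A$ and $\Pc/\co A$ have width at most $k$. As $f(A)\le k\le r$, Lemma~\ref{lem:reduce} turns them into instances, which we decompose recursively. Delete the leaf of the contracted part from each of the two trees, and join the neighbors of these leaves by an edge. Every edge of the resulting tree defines the same cut of $\Pc$ as an edge of one of the two trees, so the width is at most $k$.

A call takes $\Oh_k(pd)$ time, not counting its subcalls. The subcalls have $p_1=|A|+1$ and $p_2=|\co A|+1$ parts, and
\[
3\le p_i\le\Bigl(1-\frac1{2\cdot3^{k+1}}\Bigr)p,\qquad (p_1-2)+(p_2-2)=p-2.
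\]
Thus the recursion has depth $\Oh_k(\log n)$, and the instances at any one depth have at most $3n$ parts in total.
\end{proof}

\subsection{Computing the expression}

An \emph{$\ell$-expression} builds a graph from single labeled vertices, using $\ell$ labels and three operations: disjoint union, adding all edges between two different labels, and renaming one label to another. We implement the construction of Oum and Seymour~\cite{OS06} using breakpoints.

\begin{lemma}\label{lem:expr}
From a rank decomposition of $G$ of width at most $k$ and the lists of breakpoints, a $(2^{k+1}-1)$-expression for $G$ can be computed in time $\Oh_k(nd)$.
\end{lemma}
\begin{proof}
Root the decomposition by subdividing an edge, and let $L_t$ be the set of leaves below a node $t$. Let $\pi$ number the leaves from left to right, so that Lemma~\ref{lem:ops}(3) applies to every $L_t$. Put $q=2^k-1$ and use the labels $0,\dots,2q$. Bottom-up, we build an expression for $G[L_t]$ in which the vertices without neighbors outside $L_t$ have label $0$, and every other $L_t$-twin class has its own label in $\{1,\dots,q\}$. We store one vertex for each nonzero label in use. This is trivial for leaves.

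At a node $t$ with two children, rename each label $j\ge1$ of the second child to $q+j$, and take the disjoint union. For $i,j\in\{1,\dots,q\}$, add all edges between labels $i$ and $q+j$ if both are in use and their stored vertices are adjacent. By the definition of twins, this produces $G[L_t]$. The vertices of any one label are $L_t$-twins. Apply Lemma~\ref{lem:ops}(3) to the stored vertices to rename to $0$ the labels without neighbors outside $L_t$, and to merge labels that lie in the same twin class. At most $q$ nonzero labels remain, so those above $q$ can be renamed to unused labels in $\{1,\dots,q\}$. Each node takes $\Oh_k(d)$ time.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has rankwidth at most $k$, apply Lemmas~\ref{lem:order}, \ref{lem:decomp}, and~\ref{lem:expr}. Since $d=\Oh_k(\log^2n)$, the total time is $\Oh_k(n\log^3n)+\Oh(m)$.

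On an arbitrary graph we run the same algorithm, and check that
\begin{itemize}
\item each sweep in Lemma~\ref{lem:order} gives at most $|U|/2$ classes,
\item each call to Lemma~\ref{lem:many} returns the promised number of sets, and
\item the brute-force searches in Lemmas~\ref{lem:cut} and~\ref{lem:decomp} succeed.
\end{itemize}
If a check fails, the rankwidth exceeds $k$, and we stop and report this. The running time analysis uses the assumption on the rankwidth only through these three conditions, so the time bound holds for every input. Suppose that no check fails. Every edge of the final tree comes from a decomposition of width at most $k$ found by brute force, and Lemma~\ref{lem:reduce} preserves the ranks of all cuts involved. So the tree has width at most $k$, and Lemma~\ref{lem:expr} gives the expression.
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that partition refinement and submodularity suffice to compute optimal rank decompositions in time $\Oh_k(n\log^3n)+\Oh(m)$. Our algorithm is static. It avoids the dynamic data structure of~\cite{KS24}, which is of independent interest, and does not reprove it.

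The main remaining question is whether $\Oh_k(n)+\Oh(m)$ time is possible. Two of our logarithmic factors come from the number of breakpoints, and the third from the depth of the recursion. We also made no attempt to optimize the dependence on $k$, which is triple-exponential. It would be interesting to combine near-linear time with the $2^{\Oh(k^2)}$ dependence of~\cite{KO26}.

\end{document}
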